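\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\parto}{(\omega)^\omega}
\newcommand{\open}[1]{({#1})^{\omega}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\subs}{\subseteq}
\newcommand{\ceq}{\sqsubseteq}
\newcommand{\seg}{\preccurlyeq}
\newcommand{\BSigma}{\boldsymbol{\Sigma}}
\newcommand{\BPi}{\boldsymbol{\Pi}}
\newcommand{\BDelta}{\boldsymbol{\Delta}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\MMs}{\mathbb{M}^{\star}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\qedsymbol}{{\small\bf q.e.d.}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
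\newtheorem{fct}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cone}[thm]{Cone Theorem}
\newtheorem{SPT}[thm]{Second Periodicity Theorem}

\begin{document}

\title[The dual Ramsey property and Turing cones]
{Turing cones and the dual Ramsey property\\ in the projective hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 03E60, 03E40, 05D10}

\begin{abstract}
We give a short proof of the theorem of Halbeisen and L\"owe that
$\BDelta^1_{2n+2}$ determinacy yields the dual Ramsey property for all
$\BSigma^1_{2n+2}$ sets. The Harrington--Kechris analysis of the models
$\bfL[T_{2n+1}]$ is replaced by Martin's Cone Theorem and one perfect set
game.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Much of Descriptive Set Theory is about turning the determinacy of
definable games into the regularity of definable sets. For measure and
category the passage is direct: there is a game on the natural numbers
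whose winning strategies witness the property in question. Partition
properties are more stubborn, since the moves in their natural games are
infinite objects. Harrington and Kechris got around this difficulty in
\cite{HarKe81}:

\begin{thm}\label{thm:HK}
Under $\Det(\BDelta^1_{2n+2})$, all $\BSigma^1_{2n+2}$ sets have the
Ramsey property.
\end{thm}

Replacing infinite subsets of $\omega$ by infinite partitions of $\omega$
leads to the {\bf dual Ramsey property} of Carlson and Simpson
\cite{CaSi84}. Halbeisen and L\"owe carried Theorem~\ref{thm:HK} over to
this setting ({\sl cf.} \cite[Corollary 6.8]{HalLo01}), and their theorem
is the subject of this paper.\footnote{Their paper also shows that
restricted dual Mathias forcing and restricted dual Laver forcing are
equivalent. That result is proved there by a brief density argument, has
no bearing on the determinacy theorem, and is not treated here.} We prove
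it from the same hypothesis, and with the conclusion in its complete form:

\begin{thm}\label{thm:main}
Let $n\in\omega$ and assume $\Det(\BDelta^1_{2n+2})$. Then all
$\BSigma^1_{2n+2}$ sets of infinite partitions are completely dual Ramsey,
and in particular dual Ramsey.
\end{thm}

The proof in \cite{HalLo01} forces over $\bfL[T_{2n+1}]$, where $T_{2n+1}$
is the tree of a scale on a complete $\Pi^1_{2n+1}$ set. Its weight rests on
the theorem that this model has only countably many reals
\cite[Theorem 7.2.1]{HarKe81}, which comes out of the theory of games on
ordinals. It also appeals to the invariance theorem of Becker and Kechris
\cite{BeKe84}. Another approach to such results goes through countable
models whose generic extensions are projectively correct. These are
provided by a construction of Woodin, applied to a Ramsey--type property in
\cite{BaLo02}, or by the mice of \cite{MSW20}.

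We use none of these results. We cut the scale down to the reals recursive
in a given real $z$. This gives a \emph{countable} tree, which describes
only a part of our set, but which lies in a canonical countable model $M_z$
for trivial reasons. The parts exhaust the set as $z$ grows. So it is
enough to find one partition which is generic over cofinally many of the
$M_z$, and for this it is enough to prove the following: a definable
wellordered list of reals that depends only on the Turing degree of $z$
stays inside one countable set for all $z$ in a cone.

Section~\ref{sec:def} fixes the notation and states the classical results
that we quote. Section~\ref{sec:lists} proves the statement about lists,
and Section~\ref{sec:det} derives Theorem~\ref{thm:main}.

\medskip

The individual devices are old. The game in Section~\ref{sec:lists} is the
perfect set game of Davis \cite{Da64} with extra moves. Restricting a scale
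to a countable set of reals and averaging over cones are familiar
techniques of the Cabal Seminar. Under full $\mathsf{AD}$, the statement
about lists is a folklore consequence of the absence of
$\omega_1$--sequences of distinct reals. The concluding forcing argument
goes back to Solovay and Mathias ({\sl cf.} \cite{Mat77}) and is the one
used in \cite{HarKe81} and \cite{HalLo01}. What we contribute is the way of
combining these devices so that the model $\bfL[T_{2n+1}]$ is never needed.

\section{DEFINITIONS AND NOTATIONS}\label{sec:def}
\setcounter{subsection}{-1}

\subsection{Reals and cones}

We work in $\ZFC$. Reals are elements of $\omega^\omega$, and subsets of
$\omega$ are identified with their characteristic functions. Finite objects
are coded by natural numbers in a recursive way, so that strategies and
runs of games are reals. We write $\le_T$ for Turing reducibility and
$\oplus$ for the join.

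A {\bf cone} is a set of the form $\{z: y\le_T z\}$, and a set of reals is
{\bf cofinal} if it meets every cone. Since countably many reals have a
join, an intersection of countably many cones contains a cone. Hence, if a
cone is covered by countably many sets, one of these sets is cofinal.

\subsection{Partitions and the dual Ramsey property}

Let $\parto$ be the set of partitions of $\omega$ into infinitely many
blocks. We code a partition by its equivalence relation, which makes
$\parto$ a Borel subset of $2^\omega$. By $Y\ceq X$ we mean that each block
of $Y$ is a union of blocks of $X$. For a partition $s$ of a natural number
$m$, we write $s\seg Y$ if $Y$ induces $s$ on $m$. The non-empty sets of
the form
$$\open{s,X}:=\{Y\in\parto : s\seg Y\ceq X\}\qquad(X\in\parto)$$
are the {\bf dual Ellentuck neighbourhoods}.

We call $A\subs\parto$ {\bf completely dual Ramsey} if every such
neighbourhood $\open{s,X}$ has an element $Z$ with $\open{s,Z}\subs A$ or
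$\open{s,Z}\cap A=\emptyset$. Asking this only for $s=\emptyset$ and the
partition $X$ into singletons gives the {\bf dual Ramsey
property}.\footnote{In \cite{HalLo01} the notion is transferred to sets of
reals along arithmetical coding maps. Images and preimages under these maps
preserve $\BSigma^1_{2n+2}$, so Theorem~\ref{thm:main} covers that
formulation too.}

\subsection{Dual Mathias forcing}

The forcing $\MMs$ consists of the pairs $\la s,X\ra$ with
$\open{s,X}\neq\emptyset$, ordered by inclusion of the neighbourhoods. We
regard conditions as subsets of $\omega$. Both the property of being a
condition and the order are absolute for transitive models.

If $G$ is $\MMs$--generic over a transitive model $M$, then the first
coordinates of its conditions converge to a partition $Z\in\parto$, and
$G$ consists of those conditions $\la s,X\ra\in M$ for which
$Z\in\open{s,X}$. We then say that $Z$ is {\bf generic} over $M$, and we
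let $\dot Z$ be the canonical name for it. Our only combinatorial input is
the following $\ZFC$ result of Carlson and Simpson
\cite[5.2 \& 5.5]{CaSi84}.\footnote{For a recent exposition, valid in all
topological Ramsey spaces, {\sl cf.} \cite[\S3]{Yu26}.}

\begin{thm}\label{thm:CS}
Let $M$ be a transitive model of $\ZFC$.
\begin{enumerate}
\item In $M$, given a sentence $\Phi$ of the forcing language and a
condition $\la s,X\ra$, some condition $\la s,Y\ra\le\la s,X\ra$ decides
$\Phi$.
\item If $Z$ is generic over $M$, then so is every $W\in\parto$ (in $\V$)
with $W\ceq Z$.
\end{enumerate}
\end{thm}

We need (i) only for sentences which say that $\dot Z$ lies in the
projection of a given tree. Fix a finite fragment $\ZFC^*$ of $\ZFC$ so
large that, for its transitive models, Theorem~\ref{thm:CS} and the forcing
theorem hold for these sentences, and wellfoundedness is absolute between
$\V$ and their generic extensions.

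\subsection{Tools from Descriptive Set Theory}

We quote three textbook results. The first is from \cite{Mar68}.

\begin{cone}\label{thm:cone}
Under $\Det(\BDelta^1_k)$, a $\BDelta^1_k$ set of reals which is closed
under Turing equivalence contains a cone or is disjoint from a cone.
\end{cone}

The second we need only in the following weak form ({\sl cf.}
\cite[6C]{Mo80}; for $n=0$ it requires no hypothesis).

\begin{SPT}\label{thm:scale}
Assume $\Det(\BDelta^1_{2n})$ and let
$P\subs\omega^\omega\times\omega^\omega$ be $\BPi^1_{2n+1}$. Then there are
maps $\varphi_i:P\to\mathrm{Ord}$ (for $i\in\omega$) such that:
\begin{enumerate}
\item If points $p_m\in P$ converge to $p$, and for each $i$ the sequence
$\la\varphi_i(p_m):m\in\omega\ra$ is eventually constant, then $p\in P$.
\item For each $i$, the relation ``$p,q\in P$ and
$\varphi_i(p)\le\varphi_i(q)$'' is $\BPi^1_{2n+1}$.
\end{enumerate}
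\end{SPT}

The third concerns the set $\HC$ of hereditarily countable sets ({\sl cf.}
\cite[Lemma 25.25]{Je03}).

\begin{fct}\label{fct:HC}
A relation on the reals which is $\Sigma_1$ definable over $\la\HC,\in\ra$
with parameters is $\BSigma^1_2$.
\end{fct}

\section{ON DEGREE INVARIANT LISTS OF REALS}\label{sec:lists}

A {\bf list} is a sequence $F=\la x_\xi:\xi<\lambda\ra$ of elements of
$2^\omega$, where $\lambda<\omega_1$. We write $x\in F$ if $x$ is one of
its entries. A {\bf code} for $F$ is a real that presents a wellordering of
type $\lambda$ of a subset of $\omega$, together with reals $w_i$ such that
$w_i=x_\xi$ whenever $i$ is the $\xi$th element of the wellordering.

Throughout this section we fix $k\ge2$, assume $\Det(\BDelta^1_k)$, and
suppose that a list $F_z$ is assigned to each real $z$ in such a way that
\begin{itemize}
\item[($\alpha$)] $F_z$ depends only on the Turing degree of $z$, and
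\item[($\beta$)] the relation ``$w$ is a code for $F_z$'' is $\BSigma^1_k$.
\end{itemize}

\begin{obs}\label{obs:delta}
Suppose that a property of $z$ can be expressed as $B(z,w)$, where $B$ is
Borel and $w$ is an arbitrary code for $F_z$. Then the property is
$\BDelta^1_k$.
\end{obs}

\begin{proof}
We may quantify over the code either existentially or universally, and
apply ($\beta$).
\end{proof}

\begin{lm}\label{lm:low}
For each real $\sigma$ there is a cone $K_\sigma$ such that
$x\oplus\sigma<_T z$ whenever $z\in K_\sigma$ and $x\in F_z$.
\end{lm}

\begin{proof}
Let $f(z)$ be the first entry $x$ of $F_z$ for which $x\oplus\sigma<_T z$
fails, if there is one. The domain of $f$ and the sets $\{z:f(z)(m)=1\}$
are closed under Turing equivalence by ($\alpha$), and they are
$\BDelta^1_k$ by Observation~\ref{obs:delta}.

Suppose that the domain of $f$ contains a cone. By the Cone Theorem each
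digit of $f$ is constant on a cone, so $f$ has a constant value $x$ on a
cone. But every cone contains some $z>_T x\oplus\sigma$, contrary to the
definition of $f$. So, by the Cone Theorem once more, the domain of $f$ is
disjoint from a cone.
\end{proof}

\begin{thm}\label{thm:bound}
There is a real $\tau$ such that, for all $z$ in some cone, every entry of
$F_z$ is recursive in $\tau$.
\end{thm}

\begin{proof}
Consider the following game, where $t_i\in2^{<\omega}$, $a_i\in\omega$ and
$b_i\in2$:
$$\begin{array}{cccccc}
\mathrm{I} & \la t_0,a_0\ra & & \la t_1,a_1\ra & & \cdots\\
\mathrm{II} & & b_0 & & b_1 & \cdots
\end{array}$$
For a run $r$, let
$x_r:=t_0\conc\la b_0\ra\conc t_1\conc\la b_1\ra\conc\cdots\in2^\omega$.
Player~I wins if and only if $x_r\in F_r$. By Observation~\ref{obs:delta}
the payoff set is $\BDelta^1_k$, so the game is determined.

\smallskip

Let $\sigma$ be a strategy for player~I. Pick $z\in K_\sigma\cap 2^\omega$
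with $\sigma\le_T z$, and let player~II play $b_i:=z(i)$ against $\sigma$.
The resulting run $r$ is Turing equivalent to $z$. Moreover, $r$ can be
recovered round by round from $x_r$ and $\sigma$: the strategy supplies the
move of player~I, and the answer of player~II is the next digit of $x_r$.
Thus $z\le_T x_r\oplus\sigma$, and Lemma~\ref{lm:low} gives
$x_r\notin F_z=F_r$. So $\sigma$ is not winning.

\smallskip

Hence player~II has a winning strategy $\tau$. Let $z\in K_\tau$ and
$x\in F_z$, so that $x\oplus\tau\le_T z$. We show that $x\le_T\tau$.

Let player~I try to produce $x$ against $\tau$ as follows. Suppose that the
rounds before round $i$ have produced an initial segment $u$ of $x$.
Player~I searches for the shortest $t$ such that $u\conc t\conc\la b\ra$ is
an initial segment of $x$, where $b$ is the answer of $\tau$ to the move
$\la t,z(i)\ra$, and then makes this move.

If all searches succeed, the run $r$ is recursive in $x\oplus\tau\oplus z$
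and it computes $z$. Then $r\equiv_T z$ and $x_r=x\in F_z=F_r$, which is
impossible since $\tau$ is winning. So the search fails in some round $i$.
At the position reached there, for every $m\ge|u|$, the answer of $\tau$ to
the move
$$\big\la\,\la x(|u|),\dots,x(m-1)\ra,\ z(i)\,\big\ra$$
is $1-x(m)$. This is a recursion which computes $x$ from $\tau$ and
finitely many further data, namely the position and the number $z(i)$.
\end{proof}

\section{FROM DETERMINACY TO HOMOGENEOUS PARTITIONS}\label{sec:det}

Assume $\Det(\BDelta^1_{2n+2})$, and fix a $\BSigma^1_{2n+2}$ set
$A\subs\parto$ and a neighbourhood $\open{s,X}$. Write
$A=\{x:\exists y\,(x,y)\in P\}$ with $P\in\BPi^1_{2n+1}$, and take maps
$\varphi_i$ on $P$ as in Theorem~\ref{thm:scale}.

For a real $z$, let $P_z$ be the countable set of all $p\in P$ which are
recursive in $z$. For $p\in P_z$, let $\varphi^z_i(p)$ be the order type of
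$\{\varphi_i(q):q\in P_z\}\cap\varphi_i(p)$. Define
\begin{align*}
T_z&:=\big\{\big(x\res m,\;y\res m,\;\la\varphi^z_i(x,y):i<m\ra\big):
(x,y)\in P_z,\ m\in\omega\big\},\\
A_z&:=\{x:\text{$(x,y,f)$ is a branch of $T_z$ for some $y$ and $f$}\}.
\end{align*}
The tree $T_z$ is hereditarily countable and depends only on the Turing
degree of $z$.

\begin{lm}\label{lm:union}
If $H$ is a cofinal set of reals, then $A=\bigcup_{z\in H}A_z$.
\end{lm}

\begin{proof}
If $(x,y)\in P$ and $z\in H$ computes $x\oplus y$, then $x\in A_z$.
Conversely, let $(x,y,f)$ be a branch of $T_z$. For each $m$ choose
$p_m\in P_z$ which witnesses that the first $m$ terms of this branch form a
node of $T_z$. The $p_m$ converge to $(x,y)$. For $m>i$ we have
$\varphi^z_i(p_m)=f(i)$, so $\varphi_i(p_m)$ is the same for all $m>i$.
By Theorem~\ref{thm:scale}\,(i), $(x,y)\in P$, and hence $x\in A$.
\end{proof}

Let $M_z$ be the least level $\bfL_\gamma[T_z,X]$ which has $T_z$ and $X$
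as elements and satisfies $\ZFC^*$. Such a level exists by reflection, and
it is countable by the L\"owenheim--Skolem theorem and condensation. We
equip $M_z$ with its canonical wellordering, the order of construction.
Like $T_z$, the model and its wellordering depend only on the degree
of~$z$.

\begin{lm}\label{lm:power}
For every infinite $C\in\HC$ there is a countable set $C^+\subs\cP(C)$ such
that $\cP(C)\cap M_z\subs C^+$ for all $z$ in some cone.
\end{lm}

\begin{proof}
Let $c=\la c_i:i\in\omega\ra$ enumerate $C$. Let $F_z$ be the list of the
sets $\{i:c_i\in a\}$, where $a$ runs through $M_z$ in the order of
construction. Condition ($\alpha$) is clear. We check ($\beta$) for
$k=2n+2$.

Let $\{e\}^z$ be the $e$th partial function recursive in $z$, read as a
pair of reals if it is total, and put
$$J(z):=\big\{(i,e,e'):\{e\}^z,\{e'\}^z\in P\ \text{and}\
\varphi_i(\{e\}^z)\le\varphi_i(\{e'\}^z)\big\}.$$
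By Theorem~\ref{thm:scale}\,(ii), the relation ``$j=J(z)$'' is a countable
intersection of Boolean combinations of $\BPi^1_{2n+1}$ relations, and so
it is $\BSigma^1_{2n+2}$.

From $z$ and $J(z)$ one reads off the set $P_z$ and the prewellorderings of
it whose rank functions are the $\varphi^z_i$. Therefore $w$ is a code for
$F_z$ if and only if $\HC$ contains the following objects: the rank
functions of these prewellorderings; the tree $T$ built from them; the
sequence of the levels $\bfL_\beta[T,X]$, with their wellorderings, up to
the first one which contains $T$ and $X$ and satisfies $\ZFC^*$; and an
order isomorphism from the wellordering given by $w$ onto this last level,
such that $w_l=\{i:c_i\in a\}$ whenever $l$ is sent to $a$. This is a
$\Sigma_1$ statement about $z$, $J(z)$ and $w$, with parameters $X$ and
$c$. By Fact~\ref{fct:HC} there is a $\BSigma^1_2$ relation $R$ with
$$w\text{ is a code for }F_z\iff
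\exists j\,\big(j=J(z)\wedge R(z,j,w)\big),$$
and ($\beta$) follows.

Now take $\tau$ from Theorem~\ref{thm:bound}, and let $C^+$ consist of the
sets $\{c_i:i\in x\}$, where $x\subs\omega$ is recursive in $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lm:power} first to $\omega$, and then to the countable set
$C\subs\cP(\omega)$ so obtained. This gives a cone $K$ and a countable set
$C^+$ such that for all $z\in K$,
$$\cP(\omega)\cap M_z\subs C\qquad\text{and}\qquad
\cP(C)\cap M_z\subs C^+.$$
For $z\in K$, let $\PP_z$ be the dual Mathias forcing of $M_z$. Then
$\PP_z\subs C$, so $\PP_z$ and all of its subsets in $M_z$ belong to $C^+$.

By Theorem~\ref{thm:CS}\,(i), choose a condition
$\la s,Y_z\ra\le\la s,X\ra$ in $\PP_z$ which decides, over $M_z$, whether
$\dot Z$ is the first coordinate of a branch of $T_z$. Let
$\varepsilon_z:=1$ if the decision is positive, and $\varepsilon_z:=0$
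otherwise. The triple $(\PP_z,Y_z,\varepsilon_z)$ lies in the countable set
$C^+\times C\times2$. Hence it has a constant value $(\PP,Y,\varepsilon)$
on a cofinal set $H\subs K$.

Take a filter on $\PP$ which contains $\la s,Y\ra$ and meets each of the
countably many dense subsets of $\PP$ that lie in $C^+$. This filter is
generic over $M_z$ for \emph{all} $z\in H$. Let $Z$ be the partition it
determines. Then $Z\in\open{s,Y}\subs\open{s,X}$.

Let $W\in\open{s,Z}$ and $z\in H$. By Theorem~\ref{thm:CS}\,(ii), $W$ is
generic over $M_z$, and its filter contains $\la s,Y\ra$ because
$W\in\open{s,Y}$. So $M_z[W]$ has a branch of $T_z$ with first coordinate
$W$ if and only if $\varepsilon=1$. By the absoluteness of wellfoundedness,
$$W\in A_z\iff\varepsilon=1.$$
As this holds for all $z\in H$, Lemma~\ref{lm:union} shows that
$\open{s,Z}\subs A$ if $\varepsilon=1$, and that
$\open{s,Z}\cap A=\emptyset$ if $\varepsilon=0$.
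\end{proof}

Partitions entered the argument only through the basic properties of
$\MMs$ and Theorem~\ref{thm:CS}. Ordinary Mathias forcing has the same
properties by \cite{Mat77}, so the proof also gives Theorem~\ref{thm:HK}.

\end{document}
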